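# An elementary proof of the Li–Yan theorem on truncated Jacobi-symbol determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan proved a series of conjectures of Zhi-Wei Sun on determinants of Jacobi symbols, using complex multiplication, Deuring's reduction theorem and computer calculations. We give a short proof of their full theorem that uses none of these. The arithmetic rests on two facts: each Legendre polynomial is even or odd, and, for a cubic $f$ in characteristic $p$, the coefficient of $x^{p-1}$ in $f^{(p-1)/2}$ does not change when $x$ is translated.

## 1. Introduction

For odd $n>1$ and integers $c,d$, put
$$\{c,d\}_n=\det\left[\left(\frac{j^2+cjk+dk^2}{n}\right)\right]_{2\le j,k\le n-2},$$
where $(\frac{\cdot}{n})$ is the Jacobi symbol. The following is the main theorem of Li and Yan [LY]. It settles most of Conjectures 5.1–5.8 of Z.-W. Sun [S].

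**Theorem.** *Let $n>1$ be odd and let $p$ be a prime.*

* **(a)** *If $n\equiv1\pmod4$ is not a sum of two squares, then $\{3,2\}_n=0$.*
* **(b)** *If $p\equiv13,19\pmod{24}$, then $\{2,2\}_p=0$. If $p\equiv17,23\pmod{24}$, then $p\mid\{2,2\}_p$.*
* **(c)** *If $n\equiv5\pmod8$, then $\{4,2\}_n=\{8,8\}_n=0$. If $n\equiv5\pmod{12}$, then $\{3,3\}_n=0$.*
* **(d)** *If $n\equiv1\pmod4$ and $(\frac n7)=-1$, then $\{42,-7\}_n=\{21,112\}_n=0$.*
* **(e)** *If $n>3$, then $n\mid\{2,3\}_n$. If moreover $n\not\equiv\pm1\pmod{12}$ or $n$ is composite, then $n^2\mid\{2,3\}_n$. If $n>7$, then $n\mid\{6,15\}_n$.*
* **(f)** *If $n\equiv13,17\pmod{20}$ is a sum of two squares, then $\{5,5\}_n=0$. If $n\equiv11,19\pmod{20}$, then $\left(\frac{\{5,5\}_n}{n}\right)=0$.*
* **(g)** *If $n\equiv5\pmod{12}$ is a sum of two squares, then $\{10,9\}_n=0$. If $p\equiv11\pmod{12}$, then $p\mid\{10,9\}_p$.*
* **(h)** *If $n\equiv13,17\pmod{24}$ is a sum of two squares, then $\{8,18\}_n=0$. If $p\equiv19\pmod{24}$, then $p^2\mid\{8,18\}_p$. If $p\equiv23\pmod{24}$, then $p\mid\{8,18\}_p$.*

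### Previous work

To my knowledge, [LY] contains the only previous proof. It reduces the theorem to the vanishing modulo $p$ of certain coefficients of $(x^2+cx+d)^{(p-1)/2}$. For ten pairs $(c,d)$ this vanishing is the main difficulty. Li and Yan identify the ten coefficients with Hasse invariants of elliptic curves, using two theorems of Z.-H. Sun [S1, S2], one of which builds on Brillhart and Morton [BM]. They verify complex multiplication (CM) by computing Hilbert class polynomials, check good reduction, and apply Deuring's theorem.

Several of these vanishing results were known earlier in the language of character sums. Krachun, Petrov, Sun and Vsemirnov [KPSV] treat the six central coefficients by quoting known evaluations, including Rajwade's CM evaluation for $(21,112)$. They treat $(5,5)$ and $(10,9)$ by permutation polynomials when $p\equiv1\pmod4$. They also record Stoll's CM proof for $(8,18)$ when $p\equiv 1\pmod 4$. Related special values of Legendre polynomials appear in [S1, S2].

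### What is new

1. All ten coefficients are shown to vanish by substitutions in polynomials (Sections 2 and 3). Five of the cases come from three specializations of one identity, (7). This includes the three cases for which [LY] needs CM fields of class number two. No theory of elliptic curves, quoted character-sum evaluation or machine computation is used.
2. One proposition (Section 4) handles every passage from a coefficient to a determinant. The table of exceptional matrices in [LY], and the special kernel vectors for $n=15$ and $n=21$, are no longer needed.
3. The argument gives slightly more than (e): for every odd composite $n$, both $\{2,3\}_n$ and $\{6,15\}_n$ are divisible by $n^3$.

The kernel vectors in Section 4 follow ideas of [KPSV] and [LY]. Lemma 1 is a convenient form of congruences found in [S1, S2] and [KPSV, Lemma 2.1]. The parity argument for $(4,2)$ is also known; see the remark after [KPSV, Lemma 3.1]. We prove all of these here. Beyond basic algebra, we assume only quadratic reciprocity and the two-squares theorem.

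## 2. An identity between two Legendre polynomials

Let $p$ be an odd prime and $h=(p-1)/2$. In Sections 2 and 3 we compute in an algebraic closure $K$ of $\mathbb F_p$. Define
$$(1+cx+dx^2)^h=\sum_{r=0}^{p-1}\lambda_r(c,d)\,x^r,\qquad P_r(t)=\lambda_r(-2t,1).$$
The $P_r$ are the Legendre polynomials modulo $p$, but we use only this definition.

Replacing $x$ by $-x$ gives $P_r(-t)=(-1)^rP_r(t)$. Reversing the coefficients gives $P_r=P_{p-1-r}$. If $\alpha^2=d\ne0$, rescaling $x$ gives $\lambda_r(c,d)=\alpha^rP_r(-c/(2\alpha))$. Hence, whenever $d\neq0$ and $t^2=c^2/(4d)$,
$$\lambda_r(c,d)=0\iff P_r(t)=0\iff\lambda_{p-1-r}(c,d)=0.\tag{1}$$

For a cubic $f\in K[x]$, let $H(f)$ be the coefficient of $x^{p-1}$ in $f^h$. Then
$$H(x^3+cx^2+dx)=\lambda_h(c,d),\qquad H(f(x+e))=H(f(x))\quad(e\in K).\tag{2}$$
The first formula holds because $(x^2+cx+d)^h$ and its reversal have the same middle coefficient. The second holds because $\deg f^h\le 2p-2$ and $p\mid\binom{i}{p-1}$ for $p\le i\le2p-2$.

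For the rest of this section let $p\ge5$. Put
$$A=P_{\lfloor p/3\rfloor},\qquad B=P_{\lfloor p/4\rfloor}.$$
The index $\lfloor p/3\rfloor$ is even exactly when $p\equiv1\pmod 3$, and $\lfloor p/4\rfloor$ is even exactly when $p\equiv1,3\pmod8$. Thus
$$A(-t)=\left(\frac{-3}p\right)A(t),\qquad B(-t)=\left(\frac{-2}p\right)B(t).\tag{3}$$

**Lemma 1.** *For $e,a,b\in K$ with $a\ne0$,*
$$H\big(x^3+(3x+e)^2\big)=A(1-e/2),\tag{4}$$
$$H(x^3+ax^2+bx)=a^h\,B(1-8b/a^2).\tag{5}$$

*Proof.* For $0\le i<p$ we have, in $\mathbb F_p$,
$$\binom hi=\binom{-1/2}{i}=(-4)^{-i}\binom{2i}i,\qquad\binom{p-1-2k}{i}=(-1)^i\binom{2k+i}{2k}.$$
Expanding $\big((1-x)^2+4zx\big)^h$ therefore gives, for $r\le h$,
$$P_r(1-2z)=\sum_{k=0}^r\binom hk(4z)^k(-1)^{r-k}\binom{p-1-2k}{r-k}=\sum_{k=0}^r\binom{2k}k\binom{r+k}{2k}(-z)^k.$$
Let $q\in\{3,4\}$ and $r=\lfloor p/q\rfloor$. In $\mathbb F_p$, $r$ equals $-1/q$ or $1/q-1$. In either case, for $k\le r$,
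$$\binom{r+k}{2k}=\frac{\prod_{i=0}^{k-1}(r-i)(r+1+i)}{(2k)!}=\frac{\prod_{i=0}^{k-1}(qi+1)(qi+q-1)}{(-q^2)^k\,(2k)!}.$$
The last numerator is $(3k)!/(3^kk!)$ for $q=3$, and $(4k)!/(4^k(2k)!)$ for $q=4$. Hence
$$P_{\lfloor p/q\rfloor}(1-2z)=\sum_{0\le k<p/q}\binom{2k}k\binom{qk}{2k}\Big(\frac z{q^3}\Big)^k.\tag{6}$$
On the other hand, the left sides of (4) and (5) expand as
$$\sum_{0\le k<p/3}\binom hk\binom{p-1-2k}k3^{p-1-3k}e^k=\sum_{0\le k<p/3}\binom{2k}k\binom{3k}{2k}\Big(\frac e{108}\Big)^k,$$
$$\sum_{0\le k<p/4}\binom h{2k}\binom{2k}ka^{h-2k}b^k=a^h\sum_{0\le k<p/4}\binom{2k}k\binom{4k}{2k}\Big(\frac b{16a^2}\Big)^k.$$
Now apply (6) with $z=e/4$ and $z=4b/a^2$, respectively. ∎

The key step is to apply both formulas to the same cubic.

**Lemma 2.** *If $w\in K$ and $2+2w-w^2\ne0$, then*
$$A\Big(\frac{3w-w^3}2\Big)=(6+6w-3w^2)^h\;B\left(\frac{(2+w^2)(10+4w-5w^2)}{3(2+2w-w^2)^2}\right).\tag{7}$$

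*Proof.* Put $y=w-1$ and
$$f(x)=(x-y^2)^3+(3x+y^3)^2.$$
Then $f(x+y^2)=x^3+(3x+e)^2$ with $e=y^3+3y^2=w^3-3w+2$. By (2) and (4), $H(f)$ is the left side of (7).

Also $f=x^3+ax^2+bx$, where
$$a=9-3y^2=3(2+2w-w^2),\qquad b=3y^4+6y^3=3(w^4-2w^3+2w-1).$$
We have
$$a^2-8b=60+24w+12w^3-15w^4=3(2+w^2)(10+4w-5w^2).$$
By (5), $H(f)$ is the right side of (7). ∎

*Remark (motivation only).* The quantity $H(f)$ is the Hasse invariant of $Y^2=f(x)$, and the cubic above defines a curve with a point of order 6. Identity (7) is a characteristic-$p$ analogue of the hypergeometric transformations in Ramanujan's theories of alternative bases [BBG].

## 3. The ten vanishing coefficients

**Proposition 3.** *Take any row of the table, and let $p$ be an odd prime with $(\frac{-N}p)=-1$. Then $p\nmid d$ and $\lambda_r(c,d)=0$.*

| $(c,d)$ | $N$ | $r$ |
|---|---|---|
| $(3,2)$ | $1$ | $h$ |
| $(4,2),\ (8,8)$ | $2$ | $h$ |
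| $(3,3)$ | $3$ | $h$ |
| $(21,112),\ (42,-7)$ | $7$ | $h$ |
| $(2,2)$ | $6$ | $\lfloor p/3\rfloor$ |
| $(10,9)$ | $3$ | $\lfloor p/4\rfloor$ |
| $(5,5)$ | $5$ | $\lfloor p/4\rfloor$ |
| $(8,18)$ | $6$ | $\lfloor p/4\rfloor$ |

*Proof.* Every odd prime factor of $d$ divides $N$, so $p\nmid d$. The prime $p=3$ occurs only for $N=1,7$, and then $\lambda_h=\lambda_1=c=0$ in $\mathbb F_3$.

Let $p\ge5$. In the rows with $r=h$ we have $p\nmid c$, so (2) and (5) give
$$\lambda_h(c,d)=c^hB(1-8d/c^2).\tag{8}$$
In the other rows, by (1), it suffices to find a zero $t$ of $P_r$ with $t^2=c^2/(4d)$.

**Case $N=1$.** Here $h$ is odd. The cubic $x(x+1)(x+2)$ is a translate of $x^3-x$, so $\lambda_h(3,2)=\lambda_h(0,-1)=0$.

**Case $N=2$.** By (3), $B(0)=0$. Both pairs have $c^2=8d$, so (8) gives the claim.

**Case $N=3$.** By (3), $A(0)=0$. Putting $w=0$ in (7) gives $B(5/3)=0$. This settles $(10,9)$. It also gives $\lambda_h(3,3)=3^hB(-5/3)=0$.

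**Case $N=6$.** For $w^2=2$, identity (7) reads
$$A(w/2)=(6w)^hB(2w/3).$$
Replacing $w$ by $-w$ multiplies the left side by $(\frac{-3}p)$ and the right side by $(-1)^h(\frac{-2}p)=(\frac2p)$. These signs are opposite, so both sides vanish. Since $(w/2)^2=1/2$ and $(2w/3)^2=8/9$, this settles $(2,2)$ and $(8,18)$.

The last two cases use the following observation:
$$s\in K\setminus\mathbb F_p\quad\Longrightarrow\quad(1+s)^h\ne\pm(1-s)^h.\tag{9}$$
Indeed, otherwise $\rho=(1+s)/(1-s)$ satisfies $\rho^{p-1}=1$. Then $\rho\in\mathbb F_p$, and so $s=(\rho-1)/(\rho+1)\in\mathbb F_p$.

**Case $N=5$.** Choose $s,w\in K$ with $5s^2=-1$ and $w^2+2sw=2$. Then $s\notin\mathbb F_p$, $w\ne0$, and
$$2+2w-w^2=2w(1+s),\qquad 2+w^2=2w(w+s),\qquad10+4w-5w^2=5w(1+s)^2.$$
So (7) reads
$$A\Big(\frac{3w-w^3}2\Big)=(6w)^h(1+s)^hB(t),\qquad t=\frac56(w+s).$$
The same holds with $(s,w,t)$ replaced by $(-s,-w,-t)$. By (3), comparing the two equations gives
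$$(1+s)^hB(t)=\pm(1-s)^hB(t).$$
Hence $B(t)=0$ by (9). Since $t^2=\frac{25}{36}(2+s^2)=\frac54$, this settles $(5,5)$.

**Case $N=7$.** Let $s^2=-7$, so that $s\notin\mathbb F_p$. The roots of $x^3+21x^2+112x$ are $0$ and $(-21\pm s)/2$. Translating the root $(s-21)/2$ to the origin gives
$$x(x+s)\Big(x+\frac{s-21}2\Big)=x^3+ax^2+bx,\qquad a=\frac32s(1+s),\quad b=\frac12s^2(1+3s).$$
Since $(1+s)^2(9-5s)=16(1+3s)$, we have $1-8b/a^2=5s/9$. By (2) and (5),
$$\lambda_h(21,112)=(3s/2)^h(1+s)^hB(5s/9).$$
The same holds with $-s$ in place of $s$. As before, (3) and (9) force $B(5s/9)=0$, so $\lambda_h(21,112)=0$. By (8), this means $B(-65/63)=0$. Therefore $\lambda_h(42,-7)=42^hB(65/63)=0$. ∎

## 4. From a coefficient to the determinant

**Proposition 4.** *Let $n=pm>3$ be odd and squarefree, where $p$ is a prime not dividing $d$. Put $D=\{c,d\}_n$. Suppose that $\lambda_r(c,d)=0$ in $\mathbb F_p$ for some $r$ with $1\le r\le h=(p-1)/2$.*

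* **(i)** *If $r<h$, then $p^m\mid D$.*
* **(ii)** *If $r=(p-1)/3$ or $r=(p-1)/4$, then $D=0$.*
* **(iii)** *If $r=h$ and $m>1$, then $D=0$.*
* **(iv)** *If $m=1$, $r$ is even and $(\frac dp)=-1$, then $p^2\mid D$. If also $r=h$, then $D=0$.*

*Proof.* We use the standard fact that a square integer matrix with $\nu$ independent kernel vectors modulo $p$ has determinant divisible by $p^\nu$. This follows from the Smith normal form.

Write $Q(j,k)=j^2+cjk+dk^2$ and $\chi=(\frac\cdot p)$. Let $M=[\chi(Q(j,k))]_{j,k\in\mathbb F_p}$.

*Kernel vectors modulo $p$.* The functions $u_i(k)=k^i$ on $\mathbb F_p$, for $1\le i\le p-1$, are linearly independent. Euler's criterion gives
$$\chi(Q(j,k))\equiv\sum_{l=0}^{p-1}\lambda_l(c,d)\,j^{p-1-l}k^l\pmod p.$$
For $i\geq 1$, the sum $\sum_{k\in\mathbb F_p}k^i$ is $-1$ if $p-1\mid i$, and $0$ otherwise. So over $\mathbb F_p$,
$$Mu_i=-\lambda_{p-1-i}(c,d)\,u_i\quad(1\le i\le p-2),\qquad(Mu_{p-1})(j)=-j^{p-1}-d^h.\tag{10}$$
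By (1), $Mu_r=Mu_{p-1-r}=0$. The kernel vector $u=u_r-u_{p-1-r}$ vanishes at $0,\pm1$, and it is nonzero if $r<h$.

*Lifting to $\mathbb Z$.* Suppose an integer vector $v$ has entries in $\{0,\pm1\}$ and $v(0)=0$. Then $|(Mv)(j)|<p$, so $(Mv)(j)\equiv0\pmod p$ implies $(Mv)(j)=0$.

*Passing from $p$ to $n$.* For a function $v$ on $\mathbb F_p$ and a residue $\mu$ modulo $m$, define $v^{(\mu)}$ on $\mathbb Z/n\mathbb Z$ by
$$v^{(\mu)}(k)=\begin{cases}v(k\bmod p)&\text{if }k\equiv\mu\pmod m,\\0&\text{otherwise.}\end{cases}$$
The Chinese remainder theorem gives
$$\sum_{k\bmod n}\left(\frac{Q(j,k)}n\right)v^{(\mu)}(k)=\left(\frac{Q(j,\mu)}m\right)(Mv)(j).$$
Thus, if $v\ne0$, $Mv=0$ and $v^{(\mu)}$ vanishes at $0,\pm1$, then $v^{(\mu)}$ restricts to a nonzero kernel vector of the matrix defining $D$. This holds both over $\mathbb F_p$ and over $\mathbb Z$.

We now prove the four assertions.

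(i) The $m$ vectors $u^{(\mu)}$ vanish at $0,\pm1$ and have disjoint supports. They give $m$ independent kernel vectors modulo $p$.

(ii) Let $\zeta\in\mathbb F_p^\times$ have order $(p-1)/r\in\{3,4\}$. For $k\ne0$, the element $k^r$ is a power of $\zeta$, so $u(k)=k^r-k^{-r}$ is $0$ or $\pm(\zeta-\zeta^{-1})$. Hence $u/(\zeta-\zeta^{-1})$ lifts to a vector $v$ with entries in $\{0,\pm1\}$, and $Mv=0$ over $\mathbb Z$. The vector $v^{(0)}$ shows that $D=0$.

(iii) The vector $\chi$ lifts $u_h$, so $M\chi=0$ over $\mathbb Z$. The vector $\chi^{(0)}$ vanishes at $0$, and it vanishes at $\pm1$ because $m>1$. So $D=0$.

(iv) Since $d^h=-1$, formula (10) gives $(Mu_{p-1})(j)=0$ for all $j\ne0$. Since $r$ is even, $u_r-u_{p-1}$ vanishes at $0,\pm1$. If $r<h$, this vector and $u$ give two independent kernel vectors of the truncated matrix modulo $p$, so $p^2\mid D$. If $r=h$, lift $u_h$ and $u_{p-1}$ separately, to $\chi$ and $\chi^2$. Then $\chi-\chi^2$ gives a nonzero integer kernel vector of the truncated matrix, so $D=0$. ∎

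## 5. Proof of the theorem

In the statements about a prime modulus, put $n=p$. In every case $n\ge5$. Write $D=\{c,d\}_n$.

If $\ell^2\mid n$ for a prime $\ell$, then rows $2$ and $2+n/\ell$ of the matrix are equal. So $D=0$, and every assertion holds. Assume from now on that $n$ is squarefree. Then $n$ is a sum of two squares exactly when all its prime factors are $\equiv1\pmod4$. The labels (i)–(iv) refer to Proposition 4.

**Part (a).** The integer $n$ has a prime factor $p\equiv3\pmod4$, and $p\ne n$. Apply Proposition 3 and (iii).

In all remaining parts except (e), take $N$ from the table. By quadratic reciprocity, the hypotheses on $n$ give $(\frac{-N}n)=-1$. Fix a prime $p\mid n$ with $(\frac{-N}p)=-1$. By Proposition 3, we may apply Proposition 4 with the index $r$ in the table.

**Parts (c) and (d).** Here $r=h$. If $n>p$, use (iii). If $n=p$, then $p\equiv1\pmod4$, so $h$ is even. In each case $d$ is $\pm N$ times a square, so $(\frac dp)=-1$. Now (iv) gives $D=0$.

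**Parts (b), (f), (g) and (h).** Here $p\ge5$ and $1\le r<h$, so $p\mid D$ by (i). In particular $(\frac Dn)=0$. Three stronger claims remain.

* In (b), if $p\equiv13,19\pmod{24}$, then $r=(p-1)/3$. So $D=0$ by (ii).
* In (f), (g) and (h), if $n$ is a sum of two squares, then $r=(p-1)/4$. So $D=0$ by (ii).
* In (h), if $n=p\equiv19\pmod{24}$, then $r=(p-3)/4$ is even and $(\frac{18}p)=-1$. So $p^2\mid D$ by (iv).

**Part (e).** Let $(c,d,r)=(2,3,2)$ with $n>3$, or $(c,d,r)=(6,15,3)$ with $n>7$.

If a prime $\ell$ divides both $n$ and $d$, then $3\le\ell\le n-2$ and row $\ell$ of the matrix is zero, so $D=0$. Otherwise every prime $p\mid n$ satisfies $p\nmid d$ and $p\ge2r+1$, that is, $r\le h$. Moreover $\lambda_r(c,d)=0$, because
$$\lambda_2(c,d)=hd+\binom h2c^2=\frac{3c^2-4d}8,\qquad\lambda_3(c,d)=2\binom h2cd+\binom h3c^3=\frac{c(12d-5c^2)}{16}.$$

If $n$ is composite, then $n/p\ge3$ for each prime $p\mid n$, so (i) or (iii) gives $p^3\mid D$. Hence $n^3\mid D$.

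Finally let $n=p$ be prime. If $(c,d)=(2,3)$ and $p\equiv\pm5\pmod{12}$, then $(\frac3p)=-1$, and (iv) gives $p^2\mid D$. In every other case $p\ge11$, so $r<h$, and (i) gives $p\mid D$. ∎
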